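\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ll}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\renewcommand{\P}{\mathbb P}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A Short Proof of the Criteria for the\\
Lacunary/Hereditary Laws of Large Numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\textsc{Berkes, Karatzas} and \textsc{Schachermayer} have characterized the
sequences of measurable functions that contain a subsequence obeying the strong,
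or the weak, law of large numbers hereditarily. We derive both characterizations
from two elementary lemmata on stable convergence. A \textsc{Chebyshev} estimate
gives sufficiency for both laws, the \textsc{Koml\'os} theorem included. An
approximation of finite products gives necessity for both. No exchangeable
approximation, coupling or martingale is used. The weak-law criterion for
exchangeable sequences, on which the original proof rests, becomes a corollary.
\end{abstract}

\noindent
{\small {\sl AMS 2020 Subject Classification:} Primary 60F15, 60F05; Secondary
60A10, 60G09, 60G57.}

\noindent
{\small {\sl Keywords:} Koml\'os theorem, hereditary convergence, limit random
measure, laws of large numbers.}

\section{Introduction}

Let $f_1,f_2,\cdots$ be real-valued, measurable functions on a probability space
$(\Omega,\F,\P)$. \textsc{Koml\'os} \cite{K} proved that, if they are bounded in
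$\Ll^1$, then some subsequence obeys the \emph{hereditary strong law of large
numbers} (SLLN). This means that there is a measurable $f_*:\Omega\to\R$ with
\begin{equation}\label{slln}
\overline h_N:=\frac1N\sum_{n=1}^N h_n\ \longrightarrow\ f_*\,,\qquad\P\text{-a.e.,}
\end{equation}
for every subsequence $(h_n)$ of the chosen one, itself included.

\textsc{Berkes, Karatzas} and \textsc{Schachermayer} \cite{BKS} recently found the
exact scope of this phenomenon. A subsequence of this kind exists if, and only if,
there are a subsequence $(f_{k_n})$ and sets $A_1\subseteq A_2\subseteq\cdots$ in
$\F$ with
\begin{equation}\label{egorov}
\lim_{j\to\infty}\P(A_j)=1\qquad\text{and}\qquad
\sup_{n\in\N}\E\big(|f_{k_n}|\,\one_{A_j}\big)<\infty\quad\text{for each }j\in\N .
\end{equation}
They also characterized the hereditary weak law of large numbers (WLLN), and the
WLLN for exchangeable sequences. These three results are Theorems 2.1, 3.1 and 4.2
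of \cite{BKS}; they appear below as Theorems \ref{ThmS}, \ref{ThmW} and \ref{ThmE}.

The proofs in \cite{BKS}, the only ones known to us, transfer each law to an
approximating exchangeable sequence, following \textsc{Aldous} \cite{A}. For the
strong law they then invoke the converse of \textsc{Kolmogorov}'s SLLN, a
\textsc{Skorokhod}-type coupling, and the \textsc{Koml\'os} theorem. For the weak
law they develop two-sided tail bounds for independent sums, by symmetrization and
stopping times, and return to the given sequence through the approximation theorem
of \textsc{Berkes} and \textsc{P\'eter} \cite{BP} and martingale convergence.

We show that none of these tools is needed. Our proofs stay with the given
functions and their limit random distribution $\mu$, and use two devices.

\smallskip\noindent
$(i)$ Along a thin subsequence, the \textsc{Ces\`aro} means satisfy a
\textsc{Chebyshev} inequality written in terms of $\mu$ (Lemma \ref{LemU}). Letting
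$N\to\infty$ in it gives the weak law. Summing it along geometric progressions gives
the strong law.

\smallskip\noindent
$(ii)$ In a finite product, the factors $\int u\,\ud\mu$ can be replaced by factors
$u(f_k)$, one at a time, with small error (Lemma \ref{LemP}). Cut-off functions $u$
give necessity for the strong law, and exponentials give it for the weak law.

\smallskip
Several ingredients come from earlier work. Lemma \ref{LemU} localizes the
truncation and near-orthogonality argument that \textsc{Karatzas} and
\textsc{Schachermayer} \cite{KS1} gave under the hypothesis
$N\sup_k\P(|f_k|>N)\to0$. The passage from geometric progressions to all $N$ is
\textsc{Etemadi}'s \cite{E}. Other proofs of the \textsc{Koml\'os} theorem are in
\cite{S,T,KS2}, and we claim no novelty for approaching it through second moments.
Lemma \ref{LemP} is a rudimentary form of the asymptotic exchangeability of
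\cite{A}. Building an offending subsequence block by block is also the strategy of
\cite[\S\,6]{BKS}; the saving here comes from testing only products, for which no
coupling is required. The \textsc{Fourier} inequalities in subsection \ref{necW}
are classical tools for independent sums (cf.\ \cite{F}).

\section{The Criterion for the Lacunary/Hereditary SLLN}

The first result is proved in section \ref{secS}, from the lemmata of section
\ref{secL}.

\begin{theorem}\label{ThmS}
{\bf The Hereditary SLLN \cite{BKS}:} Let $(f_{k_n})$ be a subsequence of
$f_1,f_2,\cdots$.

\smallskip\noindent
{\bf (i)} If it satisfies \eqref{egorov} for some increasing sets $A_j$, then a
further subsequence obeys the hereditary SLLN.

\smallskip\noindent
{\bf (ii)} If it obeys the hereditary SLLN, then a further subsequence satisfies
\eqref{egorov} for some increasing sets $A_j$.

\smallskip\noindent
{\bf (iii)} It satisfies \eqref{egorov} for some increasing sets $A_j$ if, and only
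if, it is bounded in $\Ll^1(\Q)$ for some probability measure $\Q\sim\P$.
\end{theorem}

\begin{remark}
The further subsequence in (ii) is not mentioned in the statement in \cite{BKS}, but
it is extracted in the proof there. Subsection \ref{example} shows that it cannot be
avoided. For nonnegative functions, the role of equivalent measures goes back to
\textsc{von Weizs\"acker} \cite{vW}.
\end{remark}

\subsection{Determining Sequences}

For a random probability measure $\mu$ on $\R$, write $\mu[u]:=\int u\,\ud\mu$. A
sequence $(f_k)$ is \emph{determining}, with limit $\mu$, if
\begin{equation}\label{stable}
\lim_{k\to\infty}\E\big(Z\,u(f_k)\big)=\E\big(Z\,\mu[u]\big)
\qquad\text{for all }Z\in\Ll^1\text{ and all bounded, continuous }u.
\end{equation}
By the portmanteau theorem, this agrees with the definition in \cite{BKS}, which
asks that $\P(\{f_k\le x\}\cap B)\to\E\big(\one_B\,\mu((-\infty,x])\big)$ for all
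$B\in\F$ and all $x$ in a countable dense set. The limit is a.e.\ unique, and is
inherited by subsequences. A determining sequence converges in law, so it is
\emph{bounded in probability}: $\sup_k\P(|f_k|>M)\to0$ as $M\to\infty$.

We recall the standard selection principle (\textsc{R\'enyi} \cite{R};
cf.\ \cite{BR}), with its proof. Let $\T:=\bigcap_n\sigma(f_n,f_{n+1},\cdots)$.

\begin{lemma}\label{LemR}
If $(f_k)$ is bounded in probability, it has a determining subsequence with
$\T$-measurable limit.
\end{lemma}

\noindent{\it Proof:} Along a diagonal subsequence, $\one_{\{f_k\le q\}}$ has a weak
limit $H_q$ in $\Ll^2$ for each rational $q$. This limit belongs to
$\Ll^2(\sigma(f_n,f_{n+1},\cdots))$ for every $n$, so it has a $\T$-measurable
version. Almost everywhere, $q\mapsto H_q$ is nondecreasing and, by boundedness in
probability, has limits $0$ and $1$ at $-\infty$ and $+\infty$. Let $\mu$ have the
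distribution function $x\mapsto\inf_{q>x}H_q$. The \textsc{Helly--Bray} theorem gives
\eqref{stable} for $Z=\one_B$, and such functions span a dense subspace of
$\Ll^1$. \qed

\medskip
By uniqueness, the limit of any determining subsequence may thus be taken
$\T$-measurable. With $c_N(x):=(-N)\vee(x\wedge N)$, we attach to it the random
variables
\begin{equation}\label{stats}
\kappa:=\int|x|\,\mu(\ud x)\in[0,\infty]\,,\qquad m_N:=\mu[c_N]\,,\qquad
R_N:=\frac1N\,\mu\big[c_N^2\big]\,,
\end{equation}
as well as the least positive integer $K=K(\omega)$ with $\mu([-K,K])\ge3/4$.

\section{The Criterion for the Lacunary/Hereditary WLLN}

For the weak law, the limit $f_*$ gives way to centerings that depend on $N$. The
proof is in section \ref{secW}.

\begin{theorem}\label{ThmW}
{\bf The Hereditary WLLN \cite{BKS}:} For $f_1,f_2,\cdots$, the following are
equivalent.

\smallskip\noindent
{\bf (i)} There are $\T$-measurable correctors $D_N$ with $|D_N|\le N$ a.e., and a
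subsequence all of whose subsequences $(h_n)$ satisfy
\begin{equation}\label{wlln}
\overline h_N-D_N\ \longrightarrow\ 0\qquad\text{in probability.}
\end{equation}
{\bf (i)$'$} The same holds with \eqref{wlln} replaced by the requirement that
$\P\big(|\overline h_N-D_N|>\eps\,\big|\,\T\big)\to0$ in probability for every
$\eps>0$.

\smallskip\noindent
{\bf (ii)} There is a determining subsequence whose limit satisfies
\begin{equation}\label{cond}
N\,\mu\big(\R\setminus[-N,N]\big)\to0\quad\text{and}\quad
\frac1N\int_{[-N,N]}x^2\,\mu(\ud x)\to0\,,\qquad\text{in probability.}
\end{equation}
When these hold, the subsequence $(f_{k_n})$ can be chosen so that the weak $\Ll^2$
limits of $\E\big(f_{k_n}\one_{\{|f_{k_n}|\le N\}}\,\big|\,\T\big)$, as
$n\to\infty$, exist and serve as correctors. Any correctors as in {\rm (i)} satisfy
$D_N/\sqrt N\to0$ in probability.
\end{theorem}

\begin{remark}\label{RemR}
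The two nonnegative expressions in \eqref{cond} add up to $R_N$. Condition
\eqref{cond} therefore says that $R_N\to0$ in probability.
\end{remark}

\section{The Exchangeable Case}

Let $g_1,g_2,\cdots$ be real-valued and exchangeable, with tail $\sigma$-algebra
$\T_*$. By \textsc{de Finetti}'s theorem they are conditionally independent given
$\T_*$, with a common conditional law $\mu$. For $t,\eps>0$, set
\begin{gather*}
\Delta_t(\eps):=\int_{|x|\le\eps t}x\,\mu(\ud x),\qquad
T_t(\eps):=t\,\mu\big(|x|>\eps t\big),\qquad
\Sigma_t(\eps):=\frac1t\int_{|x|\le\eps t}x^2\,\mu(\ud x),\\
V_t(\eps):=\Sigma_t(\eps)-\Delta_t(\eps)^2/t\,,\qquad
R_t(\eps):=\eps^2\,T_t(\eps)+\Sigma_t(\eps)\,.
\end{gather*}

\begin{theorem}\label{ThmE}
{\bf The WLLN for Exchangeable Sequences \cite{BKS}:} The following are equivalent.
All limits are in probability, as $N$, $t$ or $M$ tends to infinity, and are required
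for every $\eps>0$.

\smallskip\noindent
{\bf (i)} $\overline g_N-D_N\to0$ for some real-valued, $\T_*$-measurable $D_N$.

\smallskip\noindent
{\bf (i)$'$} $\P\big(|\overline g_N-D_N|>\eps\,\big|\,\T_*\big)\to0$ for some such
$D_N$, not depending on $\eps$.

\smallskip\noindent
{\bf (ii)} $T_t(\eps)\to0$ and $\Sigma_t(\eps)\to0$.\qquad
{\bf (ii)$'$} $T_t(\eps)\to0$ and $V_t(\eps)\to0$.\qquad
{\bf (ii)$''$} $R_t(\eps)\to0$.

\smallskip\noindent
{\bf (iii)} $M^{-1}\int_0^MT_t(\eps)\,\ud t\to0$.

\smallskip\noindent
{\bf (iii)$'$} $M\int_M^\infty t^{-2}\,\Sigma_t(\eps)\,\ud t\to0$.\qquad
{\bf (iii)$''$} $M\int_M^\infty t^{-2}\,V_t(\eps)\,\ud t\to0$.

\smallskip\noindent
When these hold, one may take $D_N=\Delta_N(1)$, and any correctors satisfy
$D_N/\sqrt N\to0$.
\end{theorem}

For nonrandom centerings, necessary and sufficient conditions were given earlier by
\textsc{Fortini, Ladelli} and \textsc{Regazzini} \cite[Theorem 8]{FLR}. We deduce
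Theorem \ref{ThmE} from Theorem \ref{ThmW} in section \ref{secE}, reversing the
order of \cite{BKS}.

\section{Linking a Determining Sequence with Its Limit}\label{secL}

In this section $(f_k)$ is determining with limit $\mu$. The first lemma serves for
both proofs of sufficiency, the second for both proofs of necessity.

\begin{lemma}\label{LemU}
{\bf A Hereditary Chebyshev Inequality:} Put $r_N:=\E(1\wedge R_N)$. There is a
subsequence of $(f_k)$, each of whose subsequences $(h_n)$ admits a decomposition
$\overline h_N-m_N=X_N+Y_N$ with $X_N\to0$ a.e.\ and
\begin{equation}\label{cheb}
\P\big(|Y_N|>\eps\big)\le\big(2+\eps^{-2}\big)\Big(r_N+\frac2N\Big)\,,
\qquad N\in\N,\ \eps>0.
\end{equation}
\end{lemma}

\noindent{\it Proof:} By boundedness in probability, there are integers
$0<L_1<L_2<\cdots$ such that $\E\big(1\wedge(|f_k|/L_n)\big)\le2^{-n}$ for all $k$
and $n$. By \eqref{stable}, also $\E\,\mu\big[1\wedge(|x|/L_n)\big]\le2^{-n}$.

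Put $G_N:=\{R_N\le1\}$ and $\xi_N(f):=\one_{G_N}\big(c_N(f)-m_N\big)$. For fixed $N$
and $\ell$, as $k\to\infty$, \eqref{stable} gives
$\E\big(\xi_N(f_\ell)\,\xi_N(f_k)\big)\to0$ and
\[
\E\big(\one_{G_N}c_N(f_k)^2\big)\to\E\big(\one_{G_N}NR_N\big)\le Nr_N\,,\qquad
\E\big(\xi_N(f_k)^2\big)\to\E\big(\one_{G_N}(NR_N-m_N^2)\big)\le Nr_N\,.
\]
So we can pick the terms $h_1,h_2,\cdots$ of a subsequence successively, in such a
way that, for all $N\le L_n$ and $i<n$,
\begin{equation}\label{select}
\big|\E\big(\xi_N(h_i)\,\xi_N(h_n)\big)\big|\le\frac1N\,,\qquad
\E\big(\one_{G_N}c_N(h_n)^2\big)\le Nr_N+1\,,\qquad
\E\big(\xi_N(h_n)^2\big)\le Nr_N+1\,.
\end{equation}
Since $(L_n)$ increases, \eqref{select} persists along every further subsequence. Let
$(h_n)$ now be any of these, and set
\[
X_N:=\frac1N\sum_{n\le N,\ L_n<N}(h_n-m_N)\,,\qquad
Y_N:=\frac1N\sum_{n\le N,\ L_n\ge N}(h_n-m_N)\,.
\]

We have $|h_n-m_N|/N\le|h_n|/N+\mu\big[1\wedge(|x|/N)\big]$. The right-hand side
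decreases to zero as $N\to\infty$. Its values at $N=L_n$ are a.e.\ summable in $n$,
by the choice of $L_n$. Dominated convergence for series gives $X_N\to0$ a.e.

The sum defining $Y_N$ runs over a set $I$ of at most $N$ indices, and
\eqref{select} applies to all of them. On the event
$G_N\cap\bigcap_{n\in I}\{|h_n|\le N\}$ we have $NY_N=\sum_{n\in I}\xi_N(h_n)$. The
complement of this event has probability at most
\[
\P(R_N>1)+\frac1{N^2}\sum_{n\in I}\E\big(\one_{G_N}c_N(h_n)^2\big)\le2r_N+\frac1N\,.
\]
Expanding the square gives
$\E\big[\big(\sum_{n\in I}\xi_N(h_n)\big)^2\big]\le N^2r_N+2N$, and
\textsc{Chebyshev}'s inequality yields \eqref{cheb}. \qed

\begin{lemma}\label{LemP}
{\bf Approximation of Products:} Let $Z$ be a bounded, complex random variable, let
$u_1,\cdots,u_p:\R\to\mathbb C$ be bounded and continuous, and let $\delta>0$. There
are indices $k_1<\cdots<k_p$, with $k_1$ as large as we please, such that
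\[
\bigg|\,\E\Big(Z\prod_{n=1}^pu_n(f_{k_n})\Big)
-\E\Big(Z\prod_{n=1}^p\mu[u_n]\Big)\bigg|<\delta\,.
\]
\end{lemma}

\noindent{\it Proof:} Replace $\mu[u_n]$ by $u_n(f_{k_n})$ for $n=1,\cdots,p$, in
this order. At each step the other factors form a fixed, bounded random variable. By
\eqref{stable}, the step costs less than $\delta/p$ once $k_n$ is large. \qed

\section{The Proof of Theorem \ref{ThmS}}\label{secS}

The following observation is Lemma 5.1 of \cite{BKS}. We include its short proof.

\begin{lemma}\label{LemT}
Suppose that \eqref{wlln} holds for every subsequence $(h_n)$ of $(f_k)$, with the
same real random variables $D_N$. Then $(f_k)$ is bounded in probability.
\end{lemma}

\noindent{\it Proof:} Otherwise there is an $\alpha>0$ such that, for each $M$, we
have $\P(|f_k|>M)>\alpha$ for infinitely many $k$. Given $h_1,\cdots,h_{N-1}$, choose
$M$ with $\P(|h_1+\cdots+h_{N-1}-ND_N|>M)<\alpha/2$, and then a later term $h_N$ with
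$\P(|h_N|>M+N)>\alpha$. This makes $\P(|\overline h_N-D_N|>1)>\alpha/2$ for every
$N$, contradicting \eqref{wlln}. \qed

\subsection{Proof of Theorem \ref{ThmS}\,(iii)}

Given \eqref{egorov}, let $C_j$ be the supremum there, and take $\ud\Q/\ud\P$
proportional to $\sum_j2^{-j}\one_{A_j}/(1+C_j)$. Conversely, given $\Q$, take
$A_j:=\{\ud\Q/\ud\P\ge1/j\}$. \qed

\subsection{Proof of Theorem \ref{ThmS}\,(i)}

By (iii), we may replace $\P$ by an equivalent measure and assume boundedness in
$\Ll^1$. Treating first the positive parts, and then the negative parts along the
resulting subsequence, we may assume $f_k\ge0$. By Lemma \ref{LemR}, we may assume
that $(f_k)$ is determining. Then $m_N\uparrow\kappa$, and
$\E(\kappa)=\lim_N\lim_k\E(f_k\wedge N)<\infty$.

Let $(h_n)$ be any subsequence of the one provided by Lemma \ref{LemU}. Fix $a>1$
and put $N_j:=\lceil a^j\rceil$. Summing two geometric series, we get
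\[
\sum_{j\in\N}\frac{c_{N_j}(x)^2}{N_j}\le2\sum_{j\in\N}\min\big(a^j,\,x^2a^{-j}\big)
\le\frac{4a}{a-1}\,|x|\,,\qquad\text{hence}\qquad
\sum_{j\in\N}r_{N_j}\le\frac{4a}{a-1}\,\E(\kappa)<\infty\,.
\]
By \eqref{cheb} and the \textsc{Borel--Cantelli} lemma, $Y_{N_j}\to0$ a.e. Therefore
$\overline h_{N_j}\to\kappa$ a.e. Since $h_n\ge0$,
\[
\frac{N_j}{N_{j+1}}\,\overline h_{N_j}\le\overline h_N\le
\frac{N_{j+1}}{N_j}\,\overline h_{N_{j+1}}\qquad\text{for }N_j\le N\le N_{j+1}\,.
\]
So a.e., all limit points of $(\overline h_N)$ lie in $[\kappa/a,\,a\kappa]$. Letting
$a\downarrow1$ along a sequence gives \eqref{slln} with $f_*=\kappa$. \qed

\subsection{Proof of Theorem \ref{ThmS}\,(ii)}

By Lemma \ref{LemT} with $D_N=f_*$, and by Lemma \ref{LemR}, we may assume that
$(f_k)$ is determining and obeys the hereditary SLLN.

\smallskip\noindent
{\bf STEP 1: The set $B:=\{\kappa=\infty\}$ is null.} Take continuous $u_n$ with
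$\one_{[-n,n]}\le u_n\le\one_{[-n-1,n+1]}$. On $B$ we have
$\sum_n\mu(|x|>n+1)=\infty$, so $\prod_{n=L+1}^N\mu[u_n]\to0$ there as $N\to\infty$,
for each $L$.

Suppose that the terms $h_1,\cdots,h_L$ of a subsequence have been chosen, starting
with $L=0$. Pick $N>L$ with $\E\big(\one_B\prod_{n=L+1}^N\mu[u_n]\big)<2^{-L}$. Lemma
\ref{LemP} supplies later terms $h_{L+1},\cdots,h_N$ with
\[
\P\big(B\cap\{|h_n|\le n\ \text{ for }L<n\le N\}\big)<2^{-L}.
\]
Repeat this with $N$ in place of $L$, and so on. The events
$B_L:=B\cap\{|h_n|\le n\text{ for all }n>L\}$ increase with $L$, and
$\P(B_L)<2^{-L}$ for infinitely many $L$; so they are all null. But \eqref{slln}
forces $h_n/n\to0$ a.e., so these events cover almost all of $B$.

\smallskip\noindent
{\bf STEP 2: The equivalent measure.} Choose $M_n$ with
$\sup_k\P(|f_k|>M_n)\le2^{-n}$. By \eqref{stable} with $Z=1/(1+\kappa)$ and
$u(x)=|x|\wedge M_n$, we can pick a subsequence $(h_n)$ with
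\[
\E\Big(\frac{|h_n|\wedge M_n}{1+\kappa}\Big)\le2\,,\qquad n\in\N.
\]
By the \textsc{Borel--Cantelli} lemma, $W:=\sup_n(|h_n|-M_n)^+$ is a.e.\ finite.
Since $|h_n|\le(|h_n|\wedge M_n)+W$, we get $\E\big(|h_n|/(1+\kappa+W)\big)\le3$ for
all $n$. Thus $(h_n)$ is bounded in $\Ll^1(\Q)$ when $\ud\Q/\ud\P$ is proportional to
$1/(1+\kappa+W)$, and (iii) applies. \qed

\subsection{The Further Subsequence Cannot Be Avoided}\label{example}

This example is not used in any proof. For each $b\in\N$, cut $[0,1)$ into $2^b$
equal intervals, and cut the $\ell$-th of them into $n_\ell:=8^{\,b(2^b-\ell)}$ equal
cells. To each cell $E$ attach the function $b\,\one_E/\P(E)=b\,2^bn_\ell\one_E$, of
\emph{generation} $b$ and \emph{level} $\ell$; here $\P$ is \textsc{Lebesgue}
measure. List these functions by increasing $b$ and, within a generation, by
increasing $\ell$. If $\P(A)\ge1/2$, then some function of generation $b$ has
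integral at least $b/2$ over $A$. So the whole sequence satisfies \eqref{egorov} for
no choice of sets.

Yet it obeys the hereditary SLLN. In a subsequence $(h_n)$, call a term $h_n$ of
generation $b$ and level $\ell$ \emph{early} if $n<b\,4^bn_\ell$. Let $\ell$ be the
highest level of an early term of generation $b$, if there is one. Then $(h_n)$
contains fewer than $b\,4^bn_\ell$ terms of this generation with lower level, each
supported on a set of measure at most $16^{-b}/n_\ell$. So the early terms of
generation $b$ are supported on a set of measure at most
$2^{-b}+b\,4^{-b}\le2^{1-b}$. Off this set, generation $b$ contributes at most
$2^{-b}$ to $\sum_nh_n/n$, because its cells are disjoint. The
\textsc{Borel--Cantelli} and \textsc{Kronecker} lemmata now give
$\overline h_N\to0$ a.e.

\section{The Proof of Theorem \ref{ThmW}}\label{secW}

Variables with values in $[0,1]$ tend to zero in probability exactly when their
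expectations do. Hence (i) and (i)$'$ are equivalent. By Remark \ref{RemR}, it
remains to relate (i) to the convergence $R_N\to0$.

\subsection{The Implication (ii)\,$\Rightarrow$\,(i)}

If $R_N\to0$ in probability, then $r_N\to0$. Lemma \ref{LemU} gives (i) with
$D_N=m_N$, which is $\T$-measurable and bounded by $N$. \qed

\subsection{The Implication (i)\,$\Rightarrow$\,(ii)}\label{necW}

By Lemmata \ref{LemT} and \ref{LemR}, we may assume that $(f_k)$ is determining and
that all its subsequences satisfy \eqref{wlln}. Here the $D_N$ may be arbitrary real
random variables. Put $\varphi(s):=\int e^{\mathrm isx}\mu(\ud x)$ and
\[
\psi_N(t):=N\big(1-|\varphi(t/N)|^2\big)
=N\iint\Big(1-\cos\frac{t(x-y)}N\Big)\,\mu(\ud x)\,\mu(\ud y)\,.
\]

\noindent
{\bf STEP 1: $\psi_N(t)\to0$ in probability, for each $t\in\R$.} Fix $t$ and let
$\beta:=\liminf_N\E\big(|\varphi(t/N)|^{N/2}\big)$. Suppose that the terms
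$h_1,\cdots,h_L$ of a subsequence have been chosen, starting with $L=0$. Pick $N>2L$
with $\E\big(|\varphi(t/N)|^{N/2}\big)<\beta+2^{-L}$. Apply Lemma \ref{LemP} with
\[
p=N-L\,,\qquad u_n(x)=e^{\mathrm itx/N},\qquad
Z=\exp\Big(\mathrm it\Big(\frac{h_1+\cdots+h_L}N-D_N\Big)\Big)\,.
\]
Since $|Z|=1$ and $p\ge N/2$, we have
$\big|\E\big(Z\,\varphi(t/N)^p\big)\big|<\beta+2^{-L}$. The lemma therefore supplies
later terms $h_{L+1},\cdots,h_N$ with
\[
\Big|\,\E\,\exp\big(\mathrm it\,(\overline h_N-D_N)\big)\Big|<\beta+2^{-L}.
\]
Repeat this with $N$ in place of $L$, and so on. By \eqref{wlln} the left-hand side
tends to $1$, so $\beta=1$. As $|\varphi(t/N)|^{N/2}\le e^{-\psi_N(t)/4}\le1$, the
claim follows.

\smallskip\noindent
{\bf STEP 2: $R_N\to0$ in probability.} From
$|1-e^{\mathrm i(v+w)}|\le|1-e^{\mathrm iv}|+|1-e^{\mathrm iw}|$ we get
$\psi_N(s)\le2\psi_N(t)+2\psi_N(s-t)$. Truncating at $1$ and integrating over
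$t\in[0,1]$ gives
\[
\sup_{0\le s\le1}\big(1\wedge\psi_N(s)\big)\le
4\int_{-1}^1\big(1\wedge\psi_N(t)\big)\,\ud t\,.
\]
The expectation of the right-hand side tends to zero, by Step 1 and bounded
convergence. Consequently $\int_0^1\psi_N(s)\,\ud s\to0$ in probability.

The elementary bound
$\int_0^1(1-\cos sv)\,\ud s=1-(\sin v)/v\ge(1\wedge v^2)/7$ shows that
\[
\frac1N\iint c_N(x-y)^2\,\mu(\ud x)\,\mu(\ud y)\le7\int_0^1\psi_N(s)\,\ud s\,.
\]
For $|y|\le K$ we have $c_N(x)^2\le2\,c_N(x-y)^2+2K^2$. Integrate this with respect
to $\mu\otimes\mu$ over $\R\times[-K,K]$, and use $\mu([-K,K])\ge3/4$. The result is
\[
R_N\le19\int_0^1\psi_N(s)\,\ud s+\frac{2K^2}N\ \longrightarrow\ 0
\qquad\text{in probability.}\qquad\qed
\]

\subsection{The Correctors}\label{corr}

Let $D_N$ be any correctors as in (i). The two implications just proved give a
subsequence for which both $D_N$ and $m_N$ are correctors, so $D_N-m_N\to0$ in
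probability. Since $m_N^2\le NR_N$, we obtain $D_N/\sqrt N\to0$ in probability.

Finally, pass to a diagonal subsequence along which the weak limits in Theorem
\ref{ThmW} exist, and call them $\widetilde D_N$. They are $\T$-measurable and
bounded by $N$. The inequality
\begin{equation}\label{clip}
\big|\,c_N(x)-x\,\one_{\{|x|\le N\}}\big|\le c_N(x)^2/N
\end{equation}
and \eqref{stable} give
$\big|\E\big(\one_B(\widetilde D_N-m_N)\big)\big|\le\E(\one_BR_N)$ for all $B\in\T$.
Hence $|\widetilde D_N-m_N|\le R_N$ a.e., and the $\widetilde D_N$ are correctors as
well. \qed

\section{The Proof of Theorem \ref{ThmE}}\label{secE}

Conditions (i) and (i)$'$ are equivalent as in section \ref{secW}. For bounded,
continuous, real $u$, the variables $u(g_k)-\mu[u]$ are orthogonal and uniformly
bounded, so they tend weakly to zero. Thus $(g_k)$ is determining with limit $\mu$.

For $\T_*$-measurable $D_N$, the law of $(D_N,g_{k_1},\cdots,g_{k_N})$ does not
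depend on $k_1<\cdots<k_N$. So the WLLN holds along one subsequence if, and only if,
it holds along all. By section \ref{secW}, condition (i) is therefore equivalent to
$R_N\to0$ in probability; and then $m_N$ is a corrector, and $D_N/\sqrt N\to0$ for
any correctors. By \eqref{clip} we have $|\Delta_N(1)-m_N|\le R_N$, so
$\Delta_N(1)$ is a corrector too.

The other conditions restate $R_N\to0$. We have $R_N(1)=R_N$ and
$R_t(\eps)=\eps R_{\eps t}(1)$, while $R_t(1)\le2R_{\lceil t\rceil}$ for $t\ge1$.
This takes care of (ii)$''$, hence of (ii). For (iii) and (iii)$'$,
\textsc{Tonelli}'s theorem gives
\[
\frac1M\int_0^MT_t(\eps)\,\ud t=\frac{R_M(\eps)}{2\eps^2}\,,\qquad
M\int_M^\infty\frac{\Sigma_t(\eps)}{t^2}\,\ud t=\frac{R_M(\eps)}2\,.
\]
Lastly, splitting at $|x|=K$ and applying the \textsc{Cauchy--Schwarz} inequality, we
get $|\Delta_t(\eps)|\le K+\big(t\,\Sigma_t(\eps)/4\big)^{1/2}$. Therefore
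\[
\frac12\,\Sigma_t(\eps)-\frac{2K^2}t\le V_t(\eps)\le\Sigma_t(\eps)\,,
\]
which shows that (ii)$'$ is equivalent to (ii), and (iii)$''$ to (iii)$'$. \qed

\end{document}
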